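\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the 2-Selmer bound for\\ hyperelliptic curves with two marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

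\begin{document}
\maketitle

\begin{abstract}
Order by height the hyperelliptic curves over $\Q$ of a given genus that carry a rational Weierstrass point and a rational non-Weierstrass point. Ananth Shankar proved that the 2-Selmer groups of their Jacobians have average size at most 6, and that a related isogeny Selmer group has average size 2. We give a short proof of both theorems from classical results. The analysis of the cusp becomes one telescoping sum, and the rest of the count follows from Fatou's lemma.
\end{abstract}

\section{Introduction}

Manjul Bhargava and Arul Shankar \cite{BS} found the average size of the 2-Selmer group of an elliptic curve over $\Q$ by counting orbits in a representation. Bhargava and Benedict Gross \cite{BG} carried the method to hyperelliptic curves with a marked Weierstrass point, Arul Shankar and Xiaoheng Wang \cite{SW} to curves with a marked non-Weierstrass point, and Ananth Shankar \cite{Sh} to curves with one point of each kind. Jef Laga \cite{La} later recovered the upper bounds in all these cases from a construction attached to simply laced Dynkin diagrams. Here we give a simpler proof of the Selmer group theorems of \cite{Sh}.

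For an isogeny $\phi:J\to J'$ of abelian varieties over $\Q$, the $\phi$-Selmer group consists of the classes in $H^1(\Q,J[\phi])$ that come from $J'(\Q_v)$ at every place $v$. When $\phi$ is multiplication by 2 we write $\Sel_2(J)$.

Fix $m\ge2$ and put $n=2m+1$. To $c=(a_1,\dots,a_{n-1},e)$ attach
$$f(x)=f_c(x)=x^n+a_1x^{n-1}+\dots+a_{n-1}x+e^2,\qquad \h(c)=\max\{|a_i|^{1/2i},|e|^{1/n}\}.$$
Call $c$ \emph{regular} if $e\Disc(f)\ne0$. In that case $C_1:y^2=f(x)$ has genus $m$, and is marked by the Weierstrass point $\infty$ and the non-Weierstrass point $(0,e)$. Let $J_{1,c}$ be its Jacobian. Write $t\star c=(t^2a_1,\dots,t^{2n-2}a_{n-1},t^ne)$, and let $\mathcal B$ be the set of regular $c\in\Z^n$ that lie in $p\star\Z^n$ for no prime $p$. Each hyperelliptic curve of genus $m$ over $\Q$ with two such marked points comes from exactly two elements of $\mathcal B$, which differ in the sign of $e$. We may therefore average over $\mathcal B$.

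\begin{Theorem}[\cite{Sh}]\label{main}
We have
$$\limsup_{X\to\infty}\ \frac{\sum_{c\in\mathcal B,\ \h(c)\le X}\#\Sel_2(J_{1,c})}{\#\{c\in\mathcal B:\h(c)\le X\}}\le 6.$$
\end{Theorem}

The inequality $4r-4\le2^r$, applied to $r=\dim_{\mathbb F_2}\Sel_2(J_{1,c})$, gives the following.

\begin{Corollary}
The Mordell--Weil rank of $J_{1,c}$ has upper average at most $5/2$.
\end{Corollary}

Let $J_{2,c}$ be the Jacobian of $C_2:y^2=xf(x)$. The 2-torsion of either Jacobian is generated by differences of the points $(\theta,0)$ with $f(\theta)=0$, and this identifies $J_{1,c}[2]$ with $J_{2,c}[2]$. Put $\Sel_{(1,2)}(c)=\Sel_2(J_{1,c})\cap\Sel_2(J_{2,c})$. This is the Selmer group of the isogeny that divides $J_{1,c}\times J_{2,c}$ by the diagonal copy of the 2-torsion.

\begin{Theorem}[\cite{Sh}]\label{main12}
When $c\in\mathcal B$ is ordered by height, $\#\Sel_{(1,2)}(c)$ has average $2$.
\end{Theorem}

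As in \cite{Sh}, we count orbits of $\SO_n\times\SO_n$ on $n\times n$ matrices. The proof is simpler in three places.

\emph{The cusp.} In \cite{Sh} the cusp is sliced according to which coordinates vanish, and the slices are estimated by an induction on the genus with two cases. Laga relies on that computation, and asks for a less computational proof of such estimates \cite[\S1.4]{La}. The general framework of \cite{BSW} also takes combinatorial conditions on the cusp as an input. We use one bound for the number of matrices in a box (Proposition \ref{cusp}), proved by a telescoping sum.

\emph{The count.} The number of rational orbits equals an adelic integral, for which Proposition \ref{cusp} gives an integrable majorant. By Fatou's lemma we then only need to count points of a fixed lattice in dilates of a fixed bounded region. Fundamental domains in the representation, Davenport's lemma, class numbers, and the estimate for distinguished points outside the cusp all drop out.

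\emph{The orbits.} Linear algebra in $k[x]/(f)$ replaces Vinberg theory, the Fano varieties of \cite{Sh} and the compactified Jacobians of \cite{La}. The uniqueness of maximal lattices replaces the computations with $p$-adic and $2$-adic normal forms in \cite[\S6]{Sh}.

Several ideas are borrowed. The description of the orbits, the two distinguished orbits, the use of zero blocks to detect singular or distinguished matrices, and the local obstruction behind Theorem \ref{main12} come from \cite{Sh}. The lattice in Lemma \ref{basis} and the degree-lowering step in Proposition \ref{padic} come from \cite{BG}; see \cite{Th,LT} for related constructions from divisors. Our integral is a form of Bhargava's averaging method \cite{Bh}, which was smoothed in \cite{BSS} and phrased adelically by Poonen \cite{Po}. Its majorant is modelled on Weil's convergence criterion for theta integrals \cite{We2}. Over function fields, the corresponding count by bundles appears in \cite{HLN} and, for this representation, in \cite{Dao}.

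We assume no result from those papers. What we quote is explicit 2-descent, the Hasse--Minkowski theorem, the uniqueness of maximal lattices, Hilbert irreducibility, Siegel sets, and the Tamagawa number of $\SO_n$.

In \S2 we classify orbits over a field, and in \S3 we attach orbits to Selmer elements. In \S4 we find bounded representatives over local fields and compute a change of variables. We count orbits in \S5, and deduce both theorems, with congruence conditions allowed, in \S6.

\section{The representation and its orbits over a field}

Let $k$ be a field of characteristic zero. Let $V=k^n$ have basis $\epsilon_{-m},\dots,\epsilon_m$, with $\langle\epsilon_i,\epsilon_j\rangle=1$ if $i+j=0$ and $0$ otherwise. Call a symmetric bilinear space of dimension $n$ \emph{split} if it is isometric to $V$. Equivalently, it has determinant $(-1)^m$ modulo squares and an isotropic subspace of dimension $m$. (A subspace is isotropic if the form vanishes identically on it.)

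The group $H=\SO(V)\times\SO(V)$ acts on $W=\End(V)$ by $(g_1,g_2)A=g_1Ag_2^{-1}$. Let $A^*$ be the adjoint of $A$ and put $T_A=-A^*A$. Define the invariants $c=\pi(A)$ by
$$\det(x-T_A)=f_c(x),\qquad \det A=e.$$
Then $\pi(A^*)=\pi(A)$ and $\pi(tA)=t\star\pi(A)$. We call $A$ regular if $\pi(A)$ is.

\subsection{Orbits with given invariants}

Fix a regular $c\in k^n$. Let $L=k[x]/(f)$, let $\gamma\in L$ be the image of $x$, and let $\tau:L\to k$ take the coefficient of $\gamma^{n-1}$ in the basis $1,\gamma,\dots,\gamma^{n-1}$. For $\nu\in L^\times$ put
$$b_\nu(u,u')=\tau(\nu uu').$$
In this basis the Gram matrix of $b_1$ has zeros above the antidiagonal and ones on it. Hence $b_\nu$ has determinant $(-1)^m\Nm(\nu)$. Set
$$D_c(k)=\ker\bigl(\Nm:L^\times/L^{\times2}\to k^\times/k^{\times2}\bigr),\qquad \Delta_c(k)=\{\lambda\in L:\lambda^2=1,\ \Nm\lambda=1\}.$$
We have $-\gamma\in D_c(k)$, since $\Nm(-\gamma)=e^2$. Because $n$ is odd, a class in $D_c(k)$ represented by a scalar is trivial, and $\Delta_c(k)$ is trivial when $f$ is irreducible.

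Suppose $\pi(A)=c$. Letting $\gamma$ act as $T_A$ makes $V$ a free $L$-module of rank one. Choose a generator $w$. There is a unique $\nu\in L$ with $\langle uw,w\rangle=\tau(\nu u)$ for all $u\in L$. As $T_A$ is self-adjoint,
\begin{equation}\label{forms}
\langle uw,u'w\rangle=b_\nu(u,u'),\qquad \langle Auw,Au'w\rangle=b_{-\gamma\nu}(u,u').
\end{equation}
Comparing determinants shows that $\Nm(\nu)$ is a nonzero square. Changing $w$ multiplies $\nu$ by the square of an arbitrary unit, so we obtain a \emph{class} $\nu(A)\in D_c(k)$, which depends only on the orbit of $A$. Since $AT_A=T_{A^*}A$, equation \eqref{forms} also gives $\nu(A^*)=-\gamma\nu(A)$. For $t\in k^\times$, identifying $k[x]/(f_{t\star c})$ with $L$ by $x\mapsto t^2\gamma$ gives $\nu(tA)=\nu(A)$.

\begin{Proposition}\label{orbits}
The map $A\mapsto\nu(A)$ is a bijection from the $H(k)$-orbits with invariants $c$ to the classes $\nu\in D_c(k)$ for which $b_\nu$ and $b_{-\gamma\nu}$ are both split. Each stabilizer is isomorphic to $\Delta_c(k)$.
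\end{Proposition}

\begin{proof}
Given isometries $\alpha:(L,b_\nu)\to V$ and $\beta:(L,b_{-\gamma\nu})\to V$, put $A=\beta\alpha^{-1}$. Then $T_A=\alpha\gamma\alpha^{-1}$, so $\det A=\pm e$. After changing the sign of $\beta$ if necessary, $A$ has invariants $c$ and class $\nu$. By \eqref{forms}, every $A$ with these invariants and this class arises in this way. Any two of them therefore differ by some $(g_1,g_2)\in\mathrm O(V)^2$ with $\det g_1=\det g_2$, and one of $\pm(g_1,g_2)$ lies in $H(k)$.

If $(g_1,g_2)\in H(k)$ fixes $A$, then $g_2$ commutes with $T_A$. So $g_2$ is multiplication by some $\lambda\in L$, and $g_2\in\SO(V)$ means that $\lambda\in\Delta_c(k)$. Conversely, such a $\lambda$ preserves $b_{-\gamma\nu}$, so $g_1=A\lambda A^{-1}$ lies in $\SO(V)$.
\end{proof}

\subsection{Distinguished orbits}

\begin{Definition}
A regular $A$ is distinguished if $\nu(A)\in\{1,-\gamma\}$, and irreducible otherwise.
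\end{Definition}

Both properties are preserved by $A\mapsto A^*$ and by scaling.

\begin{Lemma}\label{dist}
Let $A$ be regular, and let $F\subset V$ be a nonzero isotropic subspace.
\begin{enumerate}
\item[(a)] $T_A$ does not preserve $F$.
\item[(b)] If $\dim F=m$ and $AF\subset F$, then $A$ is distinguished.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identify $V$ with $(L,b_\nu)$. If $\gamma F\subset F$ and $u\in F$, then $\tau(\nu u^2L)=0$. So $u^2=0$, and $u=0$ since $L$ is reduced. This proves (a).

In (b), $F$ is also isotropic for $b_{-\gamma\nu}$, so $\gamma F\subset F^\perp$. As $F^\perp/F$ is a line, the requirements $\gamma u\in F,\dots,\gamma^{m-1}u\in F$ on $u\in F$, imposed in turn, are each at most one linear condition. Some $u\ne0$ satisfies all $m-1$ of them. Then $\tau(\nu u^2\gamma^i)=0$ for $0\le i\le2m-1=n-2$. The orthogonal complement of $1,\dots,\gamma^{n-2}$ under $b_1$ is $k$. Hence $\nu u^2\in k^\times$, and $\nu(A)=1$.
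\end{proof}

\section{Orbits from hyperelliptic curves}

\subsection{The descent map}

We recall explicit 2-descent \cite{Sc}, \cite[\S4]{St}. There are isomorphisms $J_{1,c}[2](k)\cong\Delta_c(k)$ and $H^1(k,J_{1,c}[2])\cong D_c(k)$, compatible with extension of $k$. The Kummer map sends the class of a $k$-rational divisor $\sum((x_i,y_i)-\infty)$ with all $y_i\ne0$ to $\prod(x_i-\gamma)$. For $k=\Q_v$, its image is a subgroup $S_v(c)\subset D_c(\Q_v)$ of order
\begin{equation}\label{size}
\#S_v(c)=|2|_v^{-m}\,\#\Delta_c(\Q_v).
\end{equation}
Thus $\Sel_2(J_{1,c})$ is the group of classes in $D_c(\Q)$ that lie in every $S_v(c)$.

Call a monic $U\in\Q_v[x]$ \emph{admissible} if it is prime to $f$ and $f\equiv R^2\pmod U$ for some $R\in\Q_v[x]$. Monic factors of admissible polynomials are admissible. Put $[U]=(-1)^{\deg U}U(\gamma)$. The points $(x_i,R(x_i))$, where $x_i$ runs over the roots of $U$, show that $[U]\in S_v(c)$. In particular $-\gamma=[x]\in S_v(c)$.

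Conversely, every element of $S_v(c)$ is $[U]$ for an admissible $U$ of degree $m$. Indeed, $\Sym^mC_1\to J_{1,c}$ is birational, and each coset of $2J_{1,c}(\Q_v)$ is open, hence Zariski dense. So each coset contains the class of a rational divisor $\sum_{i=1}^m((x_i,y_i)-\infty)$ with distinct $x_i$ and nonzero $y_i$. Take $U=\prod(x-x_i)$, and find $R$ by interpolation.

\begin{Lemma}\label{basis}
Let $U$ be admissible of degree $d\le m$, write $f=R^2+UG$ with $\deg R<d$, and put $\nu=[U]^{-1}\in L^\times$. Then $b_\nu$ is split, and the elements
$$\gamma^iU(\gamma)\quad(0\le i<n-d),\qquad \gamma^jR(\gamma)\quad(0\le j<d)$$
form a basis of $L$ in which $b_\nu$ has determinant $(-1)^m$. If $v=p$ and $f,U,R\in\Z_p[x]$, then $b_\nu$ and $b_{-\gamma\nu}$ have integral Gram matrices in this basis.
\end{Lemma}

\begin{proof}
Let $q=\prod R(x_i)$, the product being over the roots of $U$. Then $q^2=\prod f(x_i)=\Nm[U]\ne0$. Division by the monic polynomial $U$ shows that the determinant of the listed elements in the power basis is, up to sign, that of multiplication by $R$ on $\Q_v[x]/(U)$, namely $q$. So they form a basis, with Gram determinant $(-1)^mq^2\Nm(\nu)=(-1)^m$.

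Since $R(\gamma)^2=-U(\gamma)G(\gamma)$, the Gram entries of $b_\nu$ are, up to sign,
$$\tau\bigl(\gamma^{i+i'}U(\gamma)\bigr),\qquad\tau\bigl(\gamma^{i+j}R(\gamma)\bigr),\qquad\tau\bigl(\gamma^{j+j'}G(\gamma)\bigr).$$
Those of $b_{-\gamma\nu}$ have one more factor of $\gamma$ inside $\tau$. This gives the integrality. Now keep only the basis elements with $2i\le n-d-2$ and those with $2j\le d-2$. For these, the polynomials inside $\tau$ have degree at most $n-2$. So they span an isotropic subspace for $b_\nu$, of dimension $\lfloor(n-d)/2\rfloor+\lfloor d/2\rfloor=m$.
\end{proof}

\subsection{Soluble orbits}

\begin{Definition}
A regular $A\in W(\Q_v)$ is soluble if $\nu(A)\in S_v(\pi(A))$.
\end{Definition}

Solubility is preserved by scaling, as one sees on replacing $U(x)$ by $t^{2\deg U}U(x/t^2)$.

\begin{Proposition}\label{selmer}
The soluble $H(\Q_v)$-orbits with invariants $c$ correspond bijectively to $S_v(c)$. For regular $c\in\Q^n$, the $H(\Q)$-orbits with invariants $c$ that are soluble at every place correspond bijectively to $\Sel_2(J_{1,c})$.
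\end{Proposition}

\begin{proof}
If $\nu\in S_v(c)$ then $-\gamma\nu\in S_v(c)$, so $b_\nu$ and $b_{-\gamma\nu}$ are split by Lemma \ref{basis}. By Hasse--Minkowski, a form over $\Q$ that is split at every place is split. Now apply Proposition \ref{orbits}.
\end{proof}

\begin{Lemma}\label{closed}
Solubility is a locally constant condition on the regular locus of $W(\Q_v)$.
\end{Lemma}

\begin{proof}
Fix a regular $A_0$, with invariants $c_0$ and algebra $L$. For $c$ near $c_0$, the implicit function theorem gives a root $\gamma_c\in L$ of $f_c$, continuous in $c$, with $\gamma_{c_0}=\gamma$. This identifies $\Q_v[x]/(f_c)$ with $L$. In any finite commutative $\Q_v$-algebra the squares of units form an open set. Hence $\nu(A)$, computed with a fixed generator $w$, is constant near $A_0$. For the same reason, a polynomial admissible for $c_0$ remains admissible for nearby $c$, with the same class. So $S_v(c)$ contains the finite group $S_v(c_0)$ for $c$ near $c_0$, and the two are equal by \eqref{size}.
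\end{proof}

\section{Orbits over local fields}

\subsection{The $p$-adic numbers}

Write $W(\Z_p)$ and $H(\Z_p)$ for the points with integral matrix entries.

\begin{Proposition}\label{padic}
Every soluble $H(\Q_p)$-orbit with invariants in $\Z_p^n$ meets $2^{-n-1}W(\Z_p)$.
\end{Proposition}

\begin{proof}
After scaling the orbit by 2, we may assume that the roots of $f$ are divisible by 4, and must show that the orbit meets $2^{-n}W(\Z_p)$. Represent its class by an admissible $U$ of least degree $d\le m$, and take $R$ as in Lemma \ref{basis}. We first show that $U$ and $R$ are integral.

Suppose that $U_0$ is admissible and has no integral root. In each field factor of $L$, the element $U_0(\gamma)/U_0(0)=\prod(1-\gamma/x_i)$ is congruent to 1 modulo 4 times the maximal ideal, so it is a square. The class $[U_0]$ is thus represented by a scalar, and is trivial. We may therefore discard the non-integral roots of any admissible polynomial without changing its class. By minimality, $U\in\Z_p[x]$.

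Suppose $R\notin\Z_p[x]$, and let $p^a$ be the least power of $p$ clearing its denominators. Choose $t\in\Z_p$ such that $R_1=R+tU$ is prime to $f$; only finitely many $t$ fail. Write $f-R_1^2=UU_1$. Then $U_1$ is monic and admissible, and $[U][U_1]=R_1(\gamma)^2$. The reduction modulo $p$ of $p^{2a}UU_1$ is that of $-(p^aR)^2$, which is nonzero of degree at most $2d-2$. So $UU_1$ has at most $2d-2$ integral roots, and $U_1$ has at most $d-2$. Discarding the other roots of $U_1$ contradicts the minimality of $d$.

The basis of Lemma \ref{basis} therefore spans a lattice $\Lambda\subset L$ on which $b_\nu$ and $b_{-\gamma\nu}$ are integral. Among lattices in $V$ on which $\langle u,u\rangle$ takes values in $\Z_p$, each lies in a maximal one, and the maximal ones form a single $\mathrm O(V)$-orbit \cite[82:18, 91:2]{OM}. Fix a maximal one $M\supset\Z_p^n$. Then $2\langle M,\Z_p^n\rangle\subset\Z_p$, so $M\subset\frac12\Z_p^n$. We can choose the isometries $\alpha,\beta$ in the proof of Proposition \ref{orbits} to carry $\Lambda$ into $M$. Their matrices then have entries in $\frac12\Z_p$, and $\det\alpha=\pm1$ by comparison of Gram determinants. Hence $\pm\beta\alpha^{-1}\in2^{-n}W(\Z_p)$.
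\end{proof}

\begin{Lemma}\label{good}
Let $A\in W(\Z_p)$ be regular, with $p\nmid\Disc(f)$. Then $\nu(A)$ is represented by a unit of $\Z_p[\gamma]$. If also $p\nmid e$, then every $h\in H(\Q_p)$ with $hA\in W(\Z_p)$ lies in $H(\Z_p)$.
\end{Lemma}

\begin{proof}
The ring $\Z_p[\gamma]$ is a product of discrete valuation rings, and is self-dual for $b_1$. So each $T_A$-stable lattice in $V$ has the form $\Z_p[\gamma]w$, and it is self-dual exactly when the element $\nu$ attached to $w$ is a unit. In particular there is at most one self-dual stable lattice. As $\Z_p^n$ is one, the first claim follows. If $A'=g_1Ag_2^{-1}$ is integral, then $g_2^{-1}\Z_p^n$ is also self-dual and $T_A$-stable, so $g_2$ is integral. When $p\nmid e$, so is $g_1=A'g_2A^{-1}$.
\end{proof}

\subsection{The real numbers}

\begin{Proposition}\label{real}
Some compact subset of $W(\R)$ meets every regular $H(\R)$-orbit whose invariants have height at most $1$.
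\end{Proposition}

\begin{proof}
Here $L$ is a product of copies of $\R$ and $\C$. Rescale the coordinate on each factor so that $b_\nu$ is $\pm uu'$ or $\operatorname{Re}(uu')$ there. Its Gram matrix is then diagonal with entries $\pm1$. Let $B$ be multiplication by $|\gamma|^{1/2}$ on the real factors and by a square root of $-\gamma$ on the complex ones. Then $b_{-\gamma\nu}$ is the pullback by $B$ of another diagonal form with entries $\pm1$. Fix an isometry to $V$ for each of the finitely many split forms of this shape. The orbit contains $\pm\iota'B\iota^{-1}$ for two of these isometries $\iota,\iota'$. Finally, $B$ is bounded because the roots of $f$ have absolute value at most 2.
\end{proof}

\subsection{A change of variables}

Let $dA$ and $dc$ denote the standard volume forms on $W$ and on the space of invariants, and also the associated measures. Fix a nonzero invariant form $\omega$ of top degree on $H$, defined over $\Q$.

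\begin{Proposition}\label{jac}
There is $\mathcal J\in\Q^\times$ such that, for every place $v$ and every Borel function $\Phi\ge0$ on $W(\Q_v)$,
$$\int_{W(\Q_v)}\Phi\,dA=|\mathcal J|_v\int_{c\text{ \rm regular}}\frac1{\#\Delta_c(\Q_v)}\sum_{A\in H(\Q_v)\backslash\pi^{-1}(c)}\ \int_{H(\Q_v)}\Phi(hA)\,|\omega|_v\ dc.$$
Moreover, the map $h\mapsto hA$ from $H(\Q_v)$ to $W(\Q_v)$ is proper when $A$ is regular.
\end{Proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_{n^2-n}$ be a rational basis of the Lie algebra of $H$ on which $\omega$ takes the value 1. Contracting $dA$ with the vector fields $A\mapsto\xi_iA$ gives an $n$-form on $W$. We claim that it equals $\mathcal J\pi^*dc$ for a nonzero constant $\mathcal J$, which is then rational. Both forms are $H$-invariant, and vanish when one argument is tangent to the orbit.

To compare them, work over $\C$ in an orthonormal basis of $V$. By Proposition \ref{orbits}, every regular orbit contains some $A=\diag(t_1,\dots,t_n)$, where $f=\prod(x+t_i^2)$ and $e=\prod t_i$. The Lie algebra consists of pairs $(\xi,\eta)$ of skew-symmetric matrices. The map $(\xi,\eta)\mapsto\xi A-A\eta$ takes values in the matrices with zero diagonal, and splits into $2\times2$ blocks of determinant $\pm(t_i^2-t_j^2)$, one for each $i<j$. On the diagonal matrices, $\pi$ has Jacobian $\pm2^{n-1}\prod_{i<j}(t_i^2-t_j^2)$ by Vandermonde's formula. The ratio is constant, as claimed.

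The computation also shows that $\pi$ is a submersion on the regular locus, and that $h\mapsto hA$ is a local isomorphism to the fiber of $\pi$. So the $H(\Q_v)$-orbits in a regular fiber are open, hence closed, and $H(\Q_v)$ is a covering of each of degree $\#\Delta_c(\Q_v)$. This gives properness, and integration along the fibers gives the formula.
\end{proof}

\section{Counting rational orbits}

For each place $v$, let $Z_v\subset W(\Q_v)$ be an $H(\Q_v)$-stable set of soluble elements that is closed in the regular locus. Assume that $\pi(Z_p)\subset\Z_p^n$ and $\pi(Z_\infty)\subset[-1,1]^n$. Put
$$\mu_v=\int_{c\text{ regular}}\frac{\#\{\text{orbits in $Z_v$ with invariants }c\}}{\#S_v(c)}\,dc,$$
so that $\mu_p\le1$. Let $N(X)$ be the number of $H(\Q)$-orbits of irreducible $A\in W(\Q)$ such that $A/X\in Z_\infty$ and $A\in Z_p$ for all $p$.

\begin{Theorem}\label{count}
We have $\displaystyle\limsup_{X\to\infty}X^{-n^2}N(X)\le4\prod_v\mu_v$.
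\end{Theorem}

\subsection{Classical input}

Let $\A$ be the adeles of $\Q$. Let $r=(r_i)$ and $s=(s_i)$ range over nondecreasing real sequences, indexed by $-m\le i\le m$, with $r_{-i}=-r_i$ and $s_{-i}=-s_i$. Put
$$a(r,s)=\bigl(\diag(\exp r_i),\diag(\exp s_i)\bigr)\in H(\R),\qquad \delta(r,s)=\exp\sum_{l=1}^m(2l-1)(r_l+s_l).$$
The elements $a(r,s)$ form a closed Weyl chamber, and $\delta$ is the product of the positive roots.

\paragraph{Tamagawa number \cite{We1}.} The product of the $|\omega|_p$-volumes of the groups $H(\Z_p)$ converges absolutely. The measure $dh=\prod_v|\omega|_v$ gives $H(\Q)\backslash H(\A)$ volume $2\cdot2=4$.

\paragraph{Siegel sets \cite{Bo,Go}.} There is a compact set $K\subset H(\A)$ such that every Borel function $\Theta\ge0$ on $H(\Q)\backslash H(\A)$ satisfies
\begin{equation}\label{siegel}
\int_{H(\Q)\backslash H(\A)}\Theta\,dh\ll\int\sup_{g\in K}\Theta\bigl(a(r,s)g\bigr)\,\delta(r,s)^{-1}\prod_{l=1}^m dr_l\,ds_l.
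\end{equation}
This is the usual bound obtained by integrating over a Siegel set in Iwasawa coordinates.

\paragraph{Hilbert irreducibility \cite[Chapters 9 and 13]{Se}.} An irreducible polynomial in $\Q[t_1,\dots,t_d,x]$ that is monic in $x$ remains irreducible under all but $o(X^d)$ of the specializations $t\in\Z^d$ with $\max|t_i|\le X$.

\begin{Lemma}\label{hilbert}
Only $o(X^{n^2})$ regular $c\in\Z^n$ of height at most $X$ have $f_c$ reducible or $-\gamma$ a square. Only $o(X^{n^2})$ matrices $A\in W(\Z)$ with entries bounded by $X$ have $f_{\pi(A)}$ reducible.
\end{Lemma}

\begin{proof}
The monic polynomial $-f_c(-x^2)$ is irreducible in $\Q[c,x]$, because it has degree one in $a_1$ with coprime coefficients. By Hilbert's theorem some regular $c_0\in\Z^n$ has $f_{c_0}(-x^2)$ irreducible. The identity Selmer element gives $A_0\in W(\Q)$ with $\pi(A_0)=c_0$. So $\det(x+A^*A)$ has an irreducible specialization and is itself irreducible. Hilbert's theorem now gives the second claim.

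For the first claim the box has unequal sides, so we use the large sieve input behind Hilbert's theorem \cite[\S13.2]{Se}. The $c\in\Z^n$ with $f_c(-x^2)$ reducible form a thin set. Such a set is a finite union of sets each of which, for some $\kappa<1$ and infinitely many $p$, occupies at most $\kappa p^n$ residue classes modulo $p$. By the Chinese remainder theorem it has density zero in any boxes whose sides all tend to infinity. Our box contains $O(X^{n^2})$ points, since $2+4+\dots+(2n-2)+n=n^2$. Finally, if $f_c(-x^2)$ is irreducible, then $f_c$ is irreducible and $-\gamma$ is not a square.
\end{proof}

\subsection{The cusp}

The next proposition is the main step. One irreducible matrix in a box restricts the shape of the box so much that we can afford to count all of its integral points.

\begin{Proposition}\label{cusp}
For $Y\ge1$, the number of irreducible $A\in W(\Z)$ with $|A_{ij}|\le Y\exp(r_i-s_j)$ for all $i,j$ is at most
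$$(3Y)^{n^2}\,\delta(r,s)\,\exp\Bigl(-\frac1{4m}\sum_{l=1}^m(r_l+s_l)\Bigr).$$
\end{Proposition}

\begin{proof}
Put $z=\log Y$. We may assume that one such $A$ exists. Its adjoint has entries $A^*_{ij}=A_{-j,-i}$, so $A^*$ satisfies the same hypotheses with $r$ and $s$ exchanged. For $1\le l\le m$ let $F_l$ be the isotropic subspace spanned by $\epsilon_l,\dots,\epsilon_m$, and let $F_{m+1}=0$. An integer of absolute value less than 1 is zero, and this has three consequences.
\begin{itemize}
\item If $s_l-r_l>z$, then $AF_l\subset F_{l+1}$, contrary to $\det A\ne0$.
\item If $s_l-s_{l-1}>2z$, then every product $A^*_{ii'}A_{i'j}$ with $i<l\le j$ vanishes, being bounded by $Y^2\exp(s_i-s_j)$. So $T_AF_l\subset F_l$, contrary to Lemma \ref{dist}(a).
\item If $s_1>z$, then $AF_1\subset F_1$, contrary to Lemma \ref{dist}(b).
\end{itemize}
Applying these to $A^*$ as well, we find for $1\le l\le m$ that
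\begin{equation}\label{gaps}
|r_l-s_l|\le z,\qquad r_l-r_{l-1}\le2z,\quad s_l-s_{l-1}\le2z,\qquad r_1\le z,\quad s_1\le z.
\end{equation}

Write $t_+=\max(t,0)$. Since $\sum r_i=\sum s_j=0$ and $r_{-i}=-r_i$, the total number of integral matrices in the box is at most
$$\prod_{i,j}3\max\bigl(1,Y\exp(r_i-s_j)\bigr)=(3Y)^{n^2}\exp E,\qquad E=\sum_{i,j}(r_i+s_j-z)_+.$$
Group the terms of $E$ by $l=\max(|i|,|j|)$. The term with $l=0$ vanishes, and by \eqref{gaps} so do those with $i=-l$ or $j=-l$. For each $l\ge1$ there remain a row ($i=l$, $|j|<l$), a column ($j=l$, $|i|<l$) and a corner ($i=j=l$).

In the row, the term $j=0$ is $(r_l-z)_+\le r_l-r_1$. For $1\le j<l$, the terms $j$ and $-j$ add up to
$$\max(0,\ r_l+s_j-z,\ 2r_l-2z)\le2r_l-(r_{j+1}-r_j),$$
because $s_j-z\le r_j$, $r_{j+1}\le r_l$ and $r_{j+1}-r_j\le2z$. The sum over $j$ telescopes, so the row contributes at most $(2l-2)r_l$. By symmetry the column contributes at most $(2l-2)s_l$. Finally, \eqref{gaps} gives $r_l+s_l\le4mz$, so the corner contributes at most $(1-\frac1{4m})(r_l+s_l)$. Therefore
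$$E\le\sum_{l=1}^m\Bigl(2l-1-\frac1{4m}\Bigr)(r_l+s_l),$$
which is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{count}}

Factor the Tamagawa measure as $dh=\prod_vdh_v$, where each $H(\Z_p)$ has volume 1. Define $\lambda_v$ by $|\mathcal J|_v|\omega|_v=\lambda_v\,dh_v$. The product formula gives $\prod_v\lambda_v=1$.

\paragraph{Local weights.} Let $\Omega_p=2^{-n-1}W(\Z_p)$, and let $\Omega_\infty$ be an open ball containing the compact set of Proposition \ref{real}. For regular $A\in W(\Q_v)$ put
$$I_v(A)=\Vol\{h\in H(\Q_v):hA\in\Omega_v\}.$$
This is constant on orbits, and finite by properness. It is lower semicontinuous by Fatou's lemma, since $\Omega_v$ is open. By Proposition \ref{padic}, $I_p\ge1$ on $Z_p$. By Proposition \ref{real}, $I_\infty$ is bounded away from zero on $Z_\infty$, since a fixed neighborhood of the identity carries the compact set into $\Omega_\infty$.

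Define $\Phi_v=1/I_v$ on $Z_v\cap\Omega_v$, and $\Phi_v=0$ elsewhere. Then $\Phi_p\le1$ and $\Phi_\infty$ is bounded. Each $\Phi_v$ is upper semicontinuous outside a closed null set, namely the non-regular locus together with the boundary of $\Omega_v$. The definition gives the first of the following identities. The second then follows from Proposition \ref{jac} and \eqref{size}.
\begin{equation}\label{local}
\int_{H(\Q_v)}\Phi_v(hA)\,dh_v=1_{Z_v}(A),\qquad\int_{W(\Q_v)}\Phi_v\,dA=\lambda_v|2|_v^{-m}\mu_v.
\end{equation}

\paragraph{The count as an integral.} For $X\ge1$ and $h\in H(\Q)\backslash H(\A)$ put
$$\Theta_X(h)=X^{-n^2}\sum_{\substack{A\in W(\Q)\\ \text{irreducible}}}\#\Delta_{\pi(A)}(\Q)\ \Phi_\infty(h_\infty^{-1}A/X)\prod_p\Phi_p(h_p^{-1}A).$$
The factor $\#\Delta_{\pi(A)}(\Q)$ is the order of the stabilizer of $A$, so it turns the sum over an orbit into a sum over $H(\Q)$. The orbit of $A$ therefore contributes
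$$\int_{H(\A)}\Phi_\infty(h_\infty^{-1}A/X)\prod_p\Phi_p(h_p^{-1}A)\,dh$$
to $X^{n^2}\int\Theta_X$. This vanishes unless the orbit is counted by $N(X)$. If it is counted, then by Lemma \ref{good} the factor at $p$ is the indicator function of $H(\Z_p)$ for almost all $p$. The integral is then a product of local integrals, and equals 1 by \eqref{local} and the unimodularity of $H$. Hence
\begin{equation}\label{unfold}
X^{-n^2}N(X)=\int_{H(\Q)\backslash H(\A)}\Theta_X\,dh.
\end{equation}

\paragraph{A majorant.} Since $K$ is compact, there are positive integers $M_1,M_2$ with the following property. If $A$ contributes to $\Theta_X(a(r,s)g)$ for some $g\in K$, then $M_1A$ is integral and $|M_1A_{ij}|\le M_2X\exp(r_i-s_j)$. The summands are uniformly bounded, so Proposition \ref{cusp} gives
$$\Theta_X\bigl(a(r,s)g\bigr)\ll\delta(r,s)\exp\Bigl(-\frac1{4m}\sum_{l=1}^m(r_l+s_l)\Bigr),$$
uniformly for $X\ge1$ and $g\in K$. By \eqref{siegel}, the supremum of the functions $\Theta_X$ along any sequence of values of $X$ is integrable.

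\paragraph{The pointwise limit.} Fix $h\in H(\A)$. The matrices contributing to $\Theta_X(h)$ have entries $O(X)$ and lie in the fixed lattice
$$\Lambda=\{A\in W(\Q):A\in h_p\Omega_p\text{ for all }p\}.$$
By Lemma \ref{hilbert}, dropping the factor $\#\Delta_{\pi(A)}(\Q)\le2^{n-1}$ changes $\Theta_X(h)$ by $o(1)$. Let $\mathcal P$ be a finite set of primes containing 2 and all $p$ with $h_p\notin H(\Z_p)$. Since $\Phi_p\le1$,
$$\Theta_X(h)\le o(1)+X^{-n^2}\sum_{A\in\Lambda}\Phi_\infty(h_\infty^{-1}A/X)\prod_{p\in\mathcal P}\Phi_p(h_p^{-1}A).$$
For each $A\in\Lambda$, place a mass $X^{-n^2}$ at the point $(A/X,A,\dots,A)$ of $W(\R)\times\prod_{p\in\mathcal P}h_p\Omega_p$. Riemann sums in each residue class show that these measures converge to the standard Haar measure, when tested against continuous functions of compact support. Our integrand is bounded, has bounded support, and is upper semicontinuous outside a closed null set. It therefore has continuous majorants of compact support whose integrals are arbitrarily close to its own. As each $h_v$ preserves $dA$, equation \eqref{local} gives
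$$\limsup_{X\to\infty}\Theta_X(h)\le\prod_{v\in\mathcal P\cup\{\infty\}}\lambda_v|2|_v^{-m}\mu_v.$$
The right side tends to $\prod_v\mu_v$ as $\mathcal P$ grows.

The majorant allows us to apply Fatou's lemma to \eqref{unfold} along any sequence $X\to\infty$. We obtain
$$\limsup X^{-n^2}N(X)\le\int_{H(\Q)\backslash H(\A)}\limsup\Theta_X\,dh\le4\prod_v\mu_v.$$
This proves Theorem \ref{count}. \qed

\section{Selmer groups}

Choose a closed set $\Sigma_p\subset\Z_p^n$ for each prime $p$, and put $\Sigma_\infty=[-1,1]^n$. Let $\Sigma$ be the set of regular $c\in\Z^n$ that lie in every $\Sigma_p$, and let $\Sigma(X)$ consist of those of height at most $X$. We say that $\Sigma$ has the \emph{expected density} if
$$\lim_{X\to\infty}X^{-n^2}\#\Sigma(X)=\prod_v\Vol(\Sigma_v)>0.$$

\begin{Theorem}\label{strong}
Suppose that $\Sigma$ has the expected density. Over $\Sigma$, the upper average of $\#\Sel_2(J_{1,c})$ is at most $6$, and the average of $\#\Sel_{(1,2)}(c)$ is $2$.
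\end{Theorem}

This contains Theorems \ref{main} and \ref{main12}. Indeed, $\mathcal B$ is cut out by the sets $\Sigma_p=\Z_p^n\setminus p\star\Z_p^n$, of volume $1-p^{-n^2}$. There are $(2^n+o(1))X^{n^2}$ regular $c\in\Z^n$ of height at most $X$, and each is uniquely $t\star c_0$ with $t$ a positive integer and $c_0\in\mathcal B$. M\"obius inversion gives $\#\mathcal B(X)\sim2^nX^{n^2}/\zeta(n^2)$, so $\mathcal B$ has the expected density.

\subsection{The 2-Selmer group}

Let $Z_v$ be the set of all soluble elements with invariants in $\Sigma_v$. It is closed in the regular locus by Lemma \ref{closed}. By Proposition \ref{selmer}, $\mu_v=\Vol(\Sigma_v)$ and
$$N(X)=\sum_{c\in\Sigma(X)}\#\bigl(\Sel_2(J_{1,c})\setminus\{1,-\gamma\}\bigr).$$
Theorem \ref{count} now gives
$$\sum_{c\in\Sigma(X)}\#\Sel_2(J_{1,c})\le2\,\#\Sigma(X)+N(X)\le(6+o(1))\,\#\Sigma(X).$$
This proves the first half of Theorem \ref{strong}, and with it Theorem \ref{main}.

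\subsection{The $(1,2)$-Selmer group}

Put $c'=(a_{n-1}/e^2,\dots,a_1/e^2,1/e)$. The substitution $x=1/x'$, $y=ey'/x'^{\,m+1}$ turns $C_2$ into $y'^2=f_{c'}(x')$. Identify the algebras of $c'$ and $c$ by $x'\mapsto1/\gamma$; this induces the identification of 2-torsion in \S1. The local conditions defining $\Sel_2(J_{2,c})$ are then the subgroups $S_v(c')\subset D_c(\Q_v)$. They contain $-1/\gamma$, which has the same class as $-\gamma$. So $\{1,-\gamma\}\subset\Sel_{(1,2)}(c)$, and by Lemma \ref{hilbert} these two classes are distinct for all but $o(X^{n^2})$ elements of $\Sigma(X)$.

It remains to show that the other classes number $o(X^{n^2})$ in total. Shrink each $Z_p$ by requiring also that $\nu(A)\in S_p(c')$. The proof of Lemma \ref{closed} shows that $\nu(A)$ and $S_p(c')$ are locally constant, so $Z_p$ is still closed in the regular locus. By Theorem \ref{count}, it suffices to prove that now $\prod_p\mu_p=0$.

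For odd $p$, consider the regular $c\in\Z_p^n$ such that $p\mid e$, $p\nmid\Disc(f)$, and $a_{n-1}$ is a nonzero square modulo $p$. They form a set of volume $1/(2p)+O(p^{-2})$, since $\Disc(f)$ does not vanish identically on $e=0$. For such $c$, every class in $S_p(c)$ is represented by a unit, by Proposition \ref{padic} and Lemma \ref{good}. On the other hand, $pf(p)\in p^2(a_{n-1}+p\Z_p)$ is a nonzero square. So $C_2$ has a $\Q_p$-point with $x=p$, and $1/p-1/\gamma\in S_p(c')$. As $f$ is separable modulo $p$, the algebra $L$ is unramified and $\gamma$ is a unit in some field factor. There $1/p-1/\gamma$ has valuation $-1$. Hence $S_p(c')\ne S_p(c)$.

The two groups have the same order by \eqref{size}, so their intersection has index at least 2 in $S_p(c)$. Thus $\mu_p\le1-1/(4p)+O(p^{-2})$, and $\prod_p\mu_p=0$. This completes the proof of Theorem \ref{strong}. \qed

\begin{thebibliography}{99}
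\small

\bibitem{Bh} M.~Bhargava, The density of discriminants of quartic rings and fields, \emph{Ann. of Math.} 162 (2005), 1031--1063.

\bibitem{BG} M.~Bhargava and B.~H.~Gross, The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point, arXiv:1208.1007.

\bibitem{BS} M.~Bhargava and A.~Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, \emph{Ann. of Math.} 181 (2015), 191--242.

\bibitem{BSS} M.~Bhargava, A.~Shankar and A.~Swaminathan, The second moment of the size of the 2-Selmer group of elliptic curves, arXiv:2110.09063.

\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, Geometry-of-numbers methods over global fields II: Coregular representations, arXiv:2604.16978.

\bibitem{Bo} A.~Borel, Some finiteness properties of adele groups over number fields, \emph{Publ. Math. IH\'ES} 16 (1963), 5--30.

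\bibitem{Dao} Dao Van Thinh, Average size of 2-Selmer groups of Jacobians of hyperelliptic curves over function fields, arXiv:1711.06147.

\bibitem{Go} R.~Godement, Domaines fondamentaux des groupes arithm\'etiques, S\'eminaire Bourbaki 1962/63, Exp.~257.

\bibitem{HLN} Q.~P.~Ho, V.~B.~Le Hung and B.~C.~Ng\^o, Average size of 2-Selmer groups of elliptic curves over function fields, \emph{Math. Res. Lett.} 21 (2014), 1305--1339.

\bibitem{La} J.~Laga, Graded Lie algebras, compactified Jacobians and arithmetic statistics, arXiv:2204.02048.

\bibitem{LT} J.~Laga and J.~A.~Thorne, Kummers, spinors, and heights, arXiv:2507.06865.

\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Po} B.~Poonen, Average rank of elliptic curves [after Manjul Bhargava and Arul Shankar], \emph{Ast\'erisque} 352 (2013), 187--204.

\bibitem{Sc} E.~F.~Schaefer, 2-descent on the Jacobians of hyperelliptic curves, \emph{J. Number Theory} 51 (1995), 219--232.

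\bibitem{Se} J.-P.~Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{Sh} A.~N.~Shankar, 2-Selmer groups of hyperelliptic curves with two marked points, arXiv:1611.03172 (section numbers refer to this version). Published as: 2-Selmer groups of hyperelliptic curves with marked points, \emph{Trans. Amer. Math. Soc.} 372 (2019), 267--304.

\bibitem{SW} A.~Shankar and X.~Wang, Rational points on hyperelliptic curves having a marked non-Weierstrass point, \emph{Compos. Math.} 154 (2018), 188--222.

\bibitem{St} M.~Stoll, Implementing 2-descent for Jacobians of hyperelliptic curves, \emph{Acta Arith.} 98 (2001), 245--277.

\bibitem{Th} J.~A.~Thorne, A remark on the arithmetic invariant theory of hyperelliptic curves, \emph{Math. Res. Lett.} 21 (2014), 1451--1464.

\bibitem{We1} A.~Weil, \emph{Adeles and Algebraic Groups}, Birkh\"auser, 1982.

\bibitem{We2} A.~Weil, Sur la formule de Siegel dans la th\'eorie des groupes classiques, \emph{Acta Math.} 113 (1965), 1--87.

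\end{thebibliography}
\end{document}
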